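# Short proofs for first passage percolation on the complete graph in strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eckhoff, Goodman, van der Hofstad and Nardi found the limit law of the optimal cost for first passage percolation on the complete graph in strong disorder. They also identified the local limit as invasion percolation and bounded the "frozen cluster". We give short, self-contained proofs of these results under the same or weaker hypotheses. The limit law follows from one breadth-first search. The frozen cluster is controlled by two inequalities for branching processes with Poisson reproduction, neither of which needs a scaling or density assumption. One of them says that the first $N$ individuals form a tree of expected height at most $23\sqrt N$.

## 1. Results

### 1.1 The model

Give the edges of $K_n$ independent exponential *weights* $X_e$ of mean $n$. The *cost* of $e$ is $f_n(X_e)$, where $f_n:(0,\infty)\to(0,\infty)$ is strictly increasing. Every atomless law of positive costs has this form. Put $f_n^{-1}(t)=\sup\{x:f_n(x)\le t\}$, with $\sup\emptyset=0$.

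Let $W_n$ be the least total cost of a path from 1 to 2. The *smallest-weight tree* $\mathrm{SWT}(k)$ is the union of the optimal paths from 1 to the $k$ other vertices that are cheapest to reach.

In the *Poisson-weighted infinite tree* (PWIT), the weights from each vertex to its children form an independent rate-one Poisson process on $(0,\infty)$. *Invasion percolation* starts at the root and repeatedly adds the lightest edge leaving the current tree. Write $\mathrm{IP}(k)$ for the tree after $k$ steps, and $M$ for the supremum of all invaded weights.

Let $C_x$ be the component of the root formed by edges of weight at most $x$. It is a Galton–Watson tree with Poisson$(x)$ offspring; let $\theta(x)$ be its survival probability. The invasion stays in $C_x$ forever if and only if $C_x$ is infinite. Hence
$$\{M\le x\}=\{|C_x|=\infty\},\qquad \mathbb P(M\le x)=\theta(x),$$
and $1<M<\infty$ almost surely. "Whp" means with probability tending to 1 as $n\to\infty$.

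### 1.2 The main theorem and the local limit

Theorem and section numbers in [1] refer to its December 2015 arXiv version.

**Theorem 1 (optimal cost).** *Suppose that*
$$\frac{f_n(z)}{f_n(y)\log n}\to\infty\qquad\text{for all }1<y<z.\tag{1}$$
*Then $f_n^{-1}(W_n)$ converges in distribution to the maximum of two independent copies of $M$.*

This contains the main theorem of [1], namely Theorem 1.1 and its general form, Theorem 1.6. The hypothesis there is that $s_n/\log\log n\to\infty$ and that, for every $R>1$ and large $n$,
$$x(\log f_n)'(x)\ge\varepsilon_Rs_n\quad\text{on }[1,R],\qquad\text{with }\varepsilon_R>0.$$
Integrating gives $f_n(z)/f_n(y)\ge(z/y)^{\varepsilon_zs_n}$, which implies (1). For costs $E^{s_n}$, with $E$ standard exponential, $f_n^{-1}(W_n)=nW_n^{1/s_n}$.

For the next result, give the root of the PWIT the label 1, and give the other vertices independent uniform labels in $\{1,\dots,n\}$.

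**Theorem 2 (local limit).** *Suppose that $f_n(z)/f_n(y)\to\infty$ for all $0<y<z$. Then $K_n$ and the labelled PWIT can be coupled so that the following holds whp for every fixed $m$: for all $k\le m$, the labels map $\mathrm{IP}(k)$ isomorphically onto $\mathrm{SWT}(k)$, preserving weights.*

This is [1, Theorem 2.7], the precise form of Theorems 1.2 and 1.7 there.

### 1.3 The frozen cluster

Let $\mu$ be an atomless measure on $(0,\infty)$ of infinite mass, with $\mu(0,t]<\infty$ for all $t$. Start with one individual, born at time 0. Each individual independently has children at the ages given by a Poisson process of intensity $\mu$.

Let $T_v$ be the birth time of $v$, and put $B_t=\{v:T_v\le t\}$ and $N_t=|B_t|$. The *height* of a tree is its largest generation. Let $H_N$ be the height of the tree of the first $N$ individuals born.

Suppose $\lambda>0$ satisfies $\int e^{-\lambda y}\mu(dy)=1$. For $s>0$ define
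$$\varphi(a)=\int_a^\infty e^{-\lambda(y-a)}\mu(dy),\qquad Z_t=\sum_{v\in B_t}\varphi(t-T_v),\qquad \tau=\inf\{t\ge0:Z_t\ge s\}.$$

**Theorem 3 (universal bounds).**

*(a) Whenever such a $\lambda$ exists, $\mathbb EN_\tau\le(s+1)^2$.*

*(b) For every $\mu$ as above and every $N\ge1$, $\mathbb EH_N\le23\sqrt N$.*

First passage percolation on the PWIT with costs $f_n(\cdot)$ is the case where $\mu$ is the image of Lebesgue measure under $f_n$. With $s=s_n$, the time $\tau=\tau_n$ is the *freezing time* of [1, Definition 2.12]. The *frozen cluster* consists of two independent copies of $B_{\tau_n}$, and what [1] calls its diameter is the larger of their heights.

**Theorem 4 (frozen cluster).** *Suppose that $s_n\to\infty$ and that, for some $\varepsilon,C>0$ and all large $n$,*
$$x(\log f_n)'(x)\ge\varepsilon s_n\quad(x\ge1),\qquad f_n(e^{1/s_n})\le Cf_n(1).\tag{2}$$
*Then $B_{\tau_n}$ has size $O_{\mathbb P}(s_n^2)$ and height $O_{\mathbb P}(s_n)$, and $f_n^{-1}(\tau_n)\to M$ in probability.*

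This contains [1, Theorems 2.13 and 2.17]. The first inequality in (2) is Condition 2.8 there, and the second follows from Condition 1.3. Their Condition 1.4 is not needed.

### 1.4 Previous work and what is new

The conclusions of Theorems 1, 2 and 4 are due to Eckhoff, Goodman, van der Hofstad and Nardi [1], and I know of no earlier simplification of their proofs. Their companion paper [2] builds on [1] to treat $s_n\to\infty$, $s_n=o(n^{1/3})$, with a centring of $W_n$ and a central limit theorem for the hopcount. The abstract of the journal version of [1] also states that, in strong disorder, volume scales as height squared over a long time interval. My comparison of proofs is with the arXiv version.

| Result | Proof in [1] | Proof here |
|---|---|---|
| Optimal cost | A general adaptive coupling with two PWITs, two invasion explorations, finiteness of the first pond, and the diameter of the giant component (§§4, 7) | One breadth-first search |
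| Local limit | The same coupling, with thinning (§4) | One comparison of densities |
| Frozen volume | Density bounds, the Brownian excursion limit, "lucky" vertices and a Cox process (§§3, 5) | The product rule for $Z_t^2$ |
| Freezing time | The structure of the invasion cluster from [3, 4] (§6) | The inequality $\tau\le N_\tau f_n(M)$ |
| Frozen height | The same structure theory, with estimates on and off the backbone (§6) | Two scalar inductions |

To my knowledge Theorem 3 is new. Universal square-root height bounds are known for Galton–Watson trees and for trees with given degrees [5, 6]. Those results do not address trees cut off by order of birth.

Several ideas are borrowed.

- Joining two growing balls is the classical way to bound distances in a random graph [7].
- Absorbing a factor $\log n$ into $f_n$, and comparing paths through their heaviest edges, both occur in [1].
- The process $e^{-\lambda t}Z_t$ is a form of Nerman's martingale [8].
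- The random marks of Section 5 are the ghost field of percolation theory [9].

No result of [1]–[9] is used in the proofs. I do not reprove the auxiliary statements of [1] on exact couplings, lucky vertices and the asymptotics of $\lambda$, since they are no longer needed for these theorems.

Besides elementary martingale calculus, we use three textbook facts.

**(F1)** The function $\theta$ is continuous, vanishes on $(0,1]$, and tends to 1 at infinity. For $x>1$, the size of generation $k$ of a Poisson$(x)$ Galton–Watson tree, divided by $x^k$, converges almost surely. The limit is positive with probability $\theta(x)$ [10, Chapter I].

**(F2)** The total variation distance between $\mathrm{Bin}(a,p)$ and Poisson$(x)$ is at most $ap^2+|ap-x|$ (Le Cam's inequality).

**(F3)** Independently marking a Poisson process gives a Poisson process. If $\Pi$ is Poisson with intensity $\nu$, then $\mathbb E\sum_{z\in\Pi}g(z,\Pi\setminus\{z\})=\int\mathbb Eg(z,\Pi)\,\nu(dz)$ for $g\ge0$ (Mecke's formula) [11].

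## 2. The optimal cost

Let $G_x$ be the graph of edges with $X_e\le x$. Its edges are present independently with probability $1-e^{-x/n}$. Let $d_x$ be the graph distance from 1 to 2 in $G_x$.

**Lemma 5.**

*(a) For $x>0$, $\limsup_n\mathbb P(d_x<\infty)\le\theta(x)^2$.*

*(b) For $1<x<y$, $\liminf_n\mathbb P(d_y\le2\log_xn)\ge\theta(x)^2$.*

*Proof.* Grow two disjoint trees from 1 and 2 together, one generation at a time. To process a vertex, test its edges to undiscovered vertices, and make the neighbours found its children. No edge is tested twice.

(a) Run the search in $G_x$. Given the past, each number of children is stochastically at most $\mathrm{Bin}(n,1-e^{-x/n})$, and hence at most Poisson$(x)$. So the two trees are dominated by independent Poisson$(x)$ Galton–Watson trees.

If $2k<d_x<\infty$, both trees reach generation $k$. Counting paths gives $\mathbb P(d_x\le2k)\le\sum_{j\le2k}x^j/n$. Let $n\to\infty$ and then $k\to\infty$.

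(b) Run the search in $G_y$ up to generation $k=\lfloor\frac23\log_xn\rfloor$. This time let each vertex test only the first $a=\lfloor nx/y\rfloor$ undiscovered vertices, and stop if fewer remain. Given the past, each number of children is $\mathrm{Bin}(a,1-e^{-y/n})$. By (F2) it can be coupled to a fresh Poisson$(x)$ variable with failure probability $O(1/n)$.

Two independent Poisson$(x)$ trees have $O(n^{2/3})$ vertices up to generation $k$ in expectation, so whp fewer than $n^{3/4}$. Hence whp the search does not stop early and its trees agree with these two trees. By (F1), with probability at least $\theta(x)^2-o(1)$, both have at least $n^{3/5}$ vertices in generation $k$.

The edges between these two generations are untested. The conditional probability that none lies in $G_y$ is at most $\exp(-yn^{1/5})$. If one does, then $d_y\le2k+1\le2\log_xn$ for large $n$. ∎

**Proof of Theorem 1.** If $f_n^{-1}(W_n)\le z$, the optimal path lies in $G_z$. By Lemma 5(a),
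$$\limsup_n\mathbb P\big(f_n^{-1}(W_n)\le z\big)\le\theta(z)^2.$$
This settles $z\le1$. For $z>1$, choose $1<x<y<z$. If $d_y\le2\log_xn$ and $n$ is large, then (1) gives
$$W_n\le2(\log_xn)f_n(y)\le f_n(z).$$
By Lemma 5(b), the lower limit of the same probability is at least $\theta(x)^2$. Letting $x\uparrow z$ shows that it converges to $\theta(z)^2$. This is the distribution function of the maximum of two independent copies of $M$. ∎

## 3. The local limit

**Proof of Theorem 2.** *The coupling.* For an integer $r\ge1$, let $\mathcal T_r$ consist of generations $0,\dots,r$ of $C_r$. It is almost surely finite. Let $\Gamma_r$ consist of vertex 1 and those weighted edges of $G_r$ that have an endpoint at $G_r$-distance less than $r$ from 1.

Fix a tree in $K_n$ rooted at 1, of height at most $r$. Say it has $\ell$ edges, and $j$ vertices in generations less than $r$. Prescribe weights in $(0,r]$ on its edges.

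The density for $\mathcal T_r$ to have distinct labels and to map onto this weighted tree is $n^{-\ell}e^{-rj}$. The density for $\Gamma_r$ to equal it is at least $n^{-\ell}e^{-rj}$. Indeed, only the at most $jn$ edges meeting those $j$ vertices are constrained. Each tree edge contributes at least $n^{-1}e^{-r/n}$, and each other constrained edge contributes $e^{-r/n}$.

We can therefore couple the models so that $\mathcal T_r$ maps onto $\Gamma_r$ whenever its labels are distinct. For fixed $r$ the labels are distinct whp, so the same holds for some sequence $r_n\to\infty$. Use the coupling for $r_n$. It identifies $\mathcal T_r$ with $\Gamma_r$ whp for every fixed $r$.

*The comparison.* Fix $r\ge m$. With probability $\theta(r)-o(1)$, the following three statements hold:

1. $\mathcal T_r$ is identified with $\Gamma_r$.
2. $M\le r$, so that $\mathrm{IP}(m)\subset\mathcal T_r$.
3. $f_n(z)>mf_n(y)$ for all $y<z$ in the finite list consisting of $r$ and the weights of $\mathcal T_r$.

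The numbers in this list are almost surely distinct. We show by induction that on this event the two processes agree for $m$ steps. Letting $r\to\infty$ then proves the theorem.

Suppose $\mathrm{IP}(k)=\mathrm{SWT}(k)=A$ with $k<m$. The next edge of the smallest-weight tree is the edge leaving $A$ that completes the cheapest path from the root through $A$. Let $e$ be the next invaded edge, and let $e'$ be any other edge of $K_n$ leaving $A$. Take the paths from the root that end with $e$ and with $e'$. Delete their common initial part, and call the remainders $P$ and $P'$. Let $g$ be the heaviest edge of $P$.

If $e'\notin\mathcal T_r$, then $X_{e'}>r$. If $e'\in\mathcal T_r$, then some edge of $P'$ was available when $g$ was invaded, so that edge is heavier than $g$. In both cases statement 3 gives
$$\mathrm{cost}(P')>mf_n(X_g)\ge\mathrm{cost}(P).$$
So the smallest-weight tree also adds $e$. ∎

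## 4. The volume bound

We now work with a general $\mu$ as in Section 1.3. Birth times are almost surely distinct, because $\mu$ is atomless. Also $\mathbb EN_t<\infty$. To see this, choose $\beta>0$ with $\rho=\int_0^te^{-\beta y}\mu(dy)<1$. Generation $k$ then contributes at most $e^{\beta t}\rho^k$ to $\mathbb EN_t$.

**Proof of Theorem 3(a).** The process
$$Q_t=N_t-1-\sum_{v\in B_t}\mu(0,t-T_v]$$
is the sum of the compensated Poisson birth processes of all individuals. It is a martingale with integrable variation on bounded intervals.

The function $\varphi$ is continuous, with $\varphi(0)=1$ and $d\varphi(a)=\lambda\varphi(a)\,da-\mu(da)$. Hence $Z_0=1$ and
$$dZ_t=\lambda Z_t\,dt+dQ_t.$$
The only jumps of $Z$ have size 1, and there is one at each birth. So the squares of the jumps in $(0,t]$ sum to $N_t-1$. The product rule gives
$$Z_t^2=N_t+2\lambda\int_0^tZ_y^2\,dy+2\int_0^tZ_{y-}\,dQ_y.$$

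On $[0,\tau]$ we have $0\le Z\le s+1$. The last integral, stopped at $\tau$, therefore has mean zero, and
$$\mathbb EN_{t\wedge\tau}\le\mathbb EZ_{t\wedge\tau}^2\le(s+1)^2.$$
Let $t\to\infty$. Since $N_t\to\infty$, this also shows that $\tau<\infty$ almost surely. ∎

## 5. The height bound

Mark each individual independently with probability $p\in(0,\frac12]$. Let $\sigma$ be the birth time of the first marked individual, and let $D$ be its generation. We first bound $D$, and then compare the height of $B_\sigma$ with $D$.

Write $(g*\mu)(t)=\int_0^tg(t-y)\,\mu(dy)$, and put
$$u(t)=\mathbb P(\sigma\le t),\qquad w=u*\mu,\qquad U(x)=1-(1-p)e^{-x}.$$
The function $w$ is finite, nondecreasing and continuous, with $w(0)=0$.

Let the children of the root be born at times $y_i$. Let $(\sigma_i,D_i)$ be the copy of $(\sigma,D)$ for the process started by child $i$. By (F3), the points $y_i+\sigma_i$ form a Poisson process with mean $w(t)$ on $[0,t]$. If the root is unmarked, $\sigma$ is the first of these points. Hence
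$$u(t)=U(w(t)).\tag{3}$$

**Lemma 6.** $\mathbb ED\le\pi/\sqrt{2p}$.

*Proof.* Define $q$ on $[0,\infty)$ by $q(0)=0$ and
$$q'(x)=\frac{U'(x)}{U(x)-xU'(x)}=\frac1{e^x/(1-p)-1-x}\le\frac1{p+x^2/2}.$$
Then $q$ is increasing and $q(\infty)\le\pi/\sqrt{2p}$. Put $\Psi(x)=x(1+q(x))$. The definition of $q$ says exactly that $(qU)'=U'\Psi'$.

Let $L_k(t)=\mathbb E[(D\wedge k)\mathbf 1_{\{\sigma\le t\}}]$. We prove by induction that
$$L_k(t)\le q(w(t))\,u(t)\qquad\text{for all }t\ge0.\tag{4}$$
The lemma follows by letting $k,t\to\infty$. The case $k=0$ is trivial.

Assume (4) for $k$. Since $q\circ w$ is nondecreasing,
$$J(t):=\mathbb E\sum_i\big(1+(D_i\wedge k)\big)\mathbf 1_{\{y_i+\sigma_i\le t\}}=\big((u+L_k)*\mu\big)(t)\le\Psi(w(t)).$$
If the root is marked, $D=0$. Otherwise $D\wedge(k+1)=1+(D_i\wedge k)$, where $i$ minimises $y_i+\sigma_i$. The probability of no point before time $y$ is $e^{-w(y)}$. Mecke's formula therefore gives
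$$L_{k+1}(t)=(1-p)\int_0^te^{-w(y)}\,dJ(y).$$
The integrand is positive and nonincreasing, and $J(0)=\Psi(w(0))=0$. Integration by parts thus lets us replace $J$ by its upper bound $\Psi\circ w$. We obtain
$$L_{k+1}(t)\le\int_0^{w(t)}U'(x)\Psi'(x)\,dx=q(w(t))\,U(w(t)).$$
By (3), this is (4) for $k+1$. ∎

Let $\eta_k$ be the first birth time in generation $k$.

**Lemma 7.** *There is an integer $r\le5/\sqrt{2p}$ such that $\mathbb P(\eta_r\le t)\le2\,\mathbb P(\sigma\le t)$ for all $t$.*

*Proof.* Put $h_k(t)=\mathbb P(\eta_k\le t)$ for $t\ge0$. Then $h_0=1$, and the argument for (3) gives $1-h_{k+1}=\exp(-h_k*\mu)$.

Suppose that $u\ge bh_k$ on $[0,\infty)$, where $p\le b\le\frac12$. Write $h=h_{k+1}$. Then $e^{-w}\le(1-h)^b$. By (3), the binomial series and the AM–GM inequality,
$$\begin{aligned}
u&\ge p+(1-p)\big(1-(1-h)^b\big)\\
&\ge p+(1-p)\Big(bh+\tfrac12b(1-b)h^2\Big)\\
&\ge bh+\frac p2+\frac{bh^2}8\\
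&\ge\Big(b+\tfrac12\sqrt{pb}\Big)h\ \ge\ \Big(\sqrt b+\tfrac15\sqrt p\Big)^2h.
\end{aligned}$$
The third line uses $p,b\le\frac12$, and the last inequality uses $p\le\sqrt{pb}$.

Put $b_k=p(1+k/5)^2$, and let $r\ge1$ be the first index with $b_r>\frac12$. Starting from $u\ge p=b_0h_0$, induction gives $u\ge b_rh_r\ge h_r/2$. Finally $pr^2/25\le b_{r-1}\le\frac12$, which is the required bound on $r$. ∎

**Proof of Theorem 3(b).** Let $H$ be the height of $B_\sigma$. Take $r$ from Lemma 7 and fix $k\ge1$. Index individuals by their positions in the ordered family tree.

For $v$ in generation $k$, let $\eta_r^v$ and $\sigma^v$ be the copies of $\eta_r$ and $\sigma$ for the process started by $v$. Let $R_v$ be the first birth time of a marked individual outside the subtree of $v$, minus $T_v$. Then $R_v$ is independent of $(\eta_r^v,\sigma^v)$.

If $H\ge k+r$, then $\eta_r^v\le R_v$ for some $v$ in generation $k$. Also, $\sigma^v\le R_v$ says that the first marked individual lies in the subtree of $v$. Conditioning on $R_v$ and applying Lemma 7,
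$$\mathbb P(H\ge k+r)\le\sum_v\mathbb P(\eta_r^v\le R_v)\le2\sum_v\mathbb P(\sigma^v\le R_v)=2\,\mathbb P(D\ge k).$$
Summing over $k$ and using Lemma 6,
$$\mathbb EH\le r+2\,\mathbb ED\le\frac{5+2\pi}{\sqrt{2p}}.$$

Now take $p=1/(2N)$. Given the whole process without its marks, the first $N$ individuals are all unmarked with probability $(1-p)^N\ge\frac12$. In that case $H\ge H_N$. Therefore
$$\mathbb EH_N\le2\,\mathbb EH\le(10+4\pi)\sqrt N\le23\sqrt N.\qquad∎$$

## 6. The frozen cluster

**Proof of Theorem 4.** Drop the index $n$, and take $n$ so large that (2) holds and $\varepsilon s\ge1$. Integrating (2) gives
$$f(z)/f(y)\ge(z/y)^{\varepsilon s}\qquad(1\le y\le z).\tag{5}$$
For $x\ge1$ it follows that $f(x)\ge xf(1)$, and then that $f'(x)\ge\varepsilon sf(1)$. So $\mu$ has mass 1 on $(0,f(1)]$ and density at most $1/(\varepsilon sf(1))$ beyond $f(1)$. Its Laplace transform is thus finite on $(0,\infty)$ and decreases continuously from $\infty$ to 0. Hence $\lambda$ exists, and Theorem 3 applies.

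*Size and height.* The size bound follows from Theorem 3(a). For $K\ge1$, put $N=\lfloor K(s+1)^2\rfloor$. Markov's inequality and both parts of Theorem 3 give
$$\mathbb P\big(\mathrm{height}(B_\tau)>K(s+1)\big)\le\mathbb P(N_\tau>N)+\mathbb P\big(H_N>K(s+1)\big)\le\frac1K+\frac{23}{\sqrt K}.$$

*Upper bound on the freezing time.* Fix $\delta\in(0,1)$. All $k+1$ vertices of $\mathrm{IP}(k)$ are born by time $kf(M)$. Taking $k=N_\tau$ shows that
$$\tau\le N_\tau f(M).$$
Whp $N_\tau\le s^3\le(1+\delta)^{\varepsilon s}$. Since $M>1$, (5) then gives $f^{-1}(\tau)\le(1+\delta)M$.

*Lower bound on the freezing time.* By (2),
$$1=\int_0^\infty e^{-\lambda f(x)}\,dx\ge e^{1/s}e^{-\lambda f(e^{1/s})}\ge e^{1/s-C\lambda f(1)}.$$
So $s\lambda f(1)\ge1/C$. The bounds on $\mu$ now give, for every age $a$,
$$\varphi(a)\le1+\frac1{\varepsilon s\lambda f(1)}\le1+\frac C\varepsilon.$$
Since $Z_\tau\ge s$, we get $N_\tau\ge s/(1+C/\varepsilon)$, which tends to infinity.

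If $f^{-1}(\tau)\le(1-\delta)M$, then $B_\tau\subset C_{(1-\delta)M}$. The latter tree is almost surely finite and does not depend on $n$. So this event has probability tending to zero. Together the two bounds give $f_n^{-1}(\tau_n)\to M$ in probability. ∎
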